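\documentclass{amsproc}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{theorem}[lemma]{Theorem}
\numberwithin{equation}{section}

\newcommand{\fS}{\mathfrak{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pb}{\overline{p}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dev}{dev}
\DeclareMathOperator{\lag}{lag}

\begin{document}
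\title[Spectra of random measures with overlaps]{Multifractal spectra of random homogeneous self-similar measures: weak separation and finite type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine multifractal spectra of random homogeneous self-similar measures with overlaps. Hare, Hare and Troscheit proved the multifractal formalism for these measures under the uniform strong separation condition. Assuming only a random weak separation condition, we prove that the formalism holds almost surely on the entire increasing part of the spectrum, and for all exponents on an open set of full measure. If exact overlaps arise from only finitely many relative positions, as they do for every random system of finite type, we find the whole spectrum. It is almost surely the maximum of finitely many non-random concave functions, so the attainable local dimensions form a finite union of compact intervals. The systems may be chosen by any ergodic process and the probabilities need not be regular. We also show that the local dimensions at essential points form a closed interval, which answers a question of Hare, Hare and Troscheit.
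\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the multifractal analysis of random homogeneous self-similar measures whose defining maps are allowed to overlap.

For a single iterated function system (IFS) satisfying the open set condition, the dimension of the set of points with a given local dimension is the Legendre transform of the $L^q$-spectrum. This is the multifractal formalism. Overlaps can destroy it: the set of local dimensions may have an isolated point \cite{HL}, and the spectrum need not be concave \cite{Te}. Under the weak separation condition of Lau and Ngai \cite{LN}, Feng and Lau \cite{FL} proved that the formalism survives on the increasing part of the spectrum, and survives in full on a suitable ball; see also \cite{Fe,Ru1}. For measures on the line satisfying a finite type condition, together with irreducibility and non-degeneracy hypotheses, Rutar \cite{Ru2} showed that the whole spectrum is a maximum of finitely many concave functions.

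In a random homogeneous iterated function system (RIFS), one of finitely many IFS is drawn at each level and applied to all cylinders of that level. Hare, Hare and Troscheit \cite[Theorem 3.3]{HHT} proved the formalism for independent draws under the uniform strong separation condition. It is also known for random Gibbs and weak Gibbs measures \cite{Ki,MSU,Yu}, in models whose cylinders do not overlap. For overlapping systems, \cite{HHT} introduced a random finite type condition and showed that the local dimensions form an interval if the probabilities are `regular' and the system is `commuting'. The dimensions of the level sets were not found there, and we know of no later work that finds them. It was asked in \cite{HHT} whether the local dimensions at essential points always form a closed interval, as they do in the deterministic setting of \cite{HHM}.

In Section \ref{sec:3} we replace strong separation by weak separation, and independent draws by an arbitrary ergodic process. Theorem \ref{thm:wsc} says that, almost surely, the formalism holds for all exponents in the increasing part of the spectrum, and for all exponents whatsoever on an open set of full measure. The exceptional set of environments does not depend on the exponent, and the endpoints of the spectrum are included.

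Section \ref{sec:4} deals with the remaining points, where the formalism can fail. We assume there that cylinders which go on to overlap exactly have only finitely many relative positions. Theorem \ref{thm:full} then gives the Hausdorff and packing dimensions of every level set of the local dimension, as the maximum of finitely many non-random concave functions. No regularity, irreducibility or commutativity is required. We do not know whether this second theorem holds under weak separation alone.

In Section \ref{sec:5} we recover the dimension formulas of \cite[Theorem 3.3]{HHT} under the uniform open set condition. We then check that both theorems apply to every RIFS of finite type, and answer the question about essential points affirmatively.

The use of a cylinder with the largest number of neighbours goes back to Schief \cite{Sc}. Its use to obtain a product structure for the measure, and the Moran construction for the lower bounds, follow Feng and Lau \cite{FL}. The form of Theorem \ref{thm:full} is modelled on \cite{Ru2}. Its proof needs two further ingredients. In a random environment, words connecting one pattern of overlaps to another are not available on demand, and we use a fact about finite semigroups to find random levels between which they always are. For the upper bound, we show that if the local dimension exists at a point, then most scales lie in ranges over which one chain of cylinders carries essentially all of the nearby mass and its set of neighbours returns to itself.

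\section{Notation and Definitions}\label{sec:2}

\subsection{Random iterated function systems}

Let $\cA$ be a finite alphabet. To each $j\in\cA$ we attach an IFS $\fS_j=\{S_{j,k}:k\in\cI_j\}$ of finitely many contracting similarities of $\R^d$, with ratios $r_{j,k}$, and a probability vector $(p_{j,k})_{k\in\cI_j}$ with positive entries. Let $\Omega=\cA^{\Z}$, let $\pi$ be the shift, and let $\Prob$ be any $\pi$-invariant ergodic probability measure on $\Omega$. We call $(\fS,\Prob)$ a RIFS, where $\fS=\{\fS_j\}_{j\in\cA}$. The coordinates $\omega_i$ with $i\le0$ are used only in proofs. Put
\[
\ell_-=\min_{j,k}(-\log r_{j,k}),\qquad \ell_+=\max_{j,k}(-\log r_{j,k}),\qquad \xi_+=\max_{j,k}(-\log p_{j,k}).
\]
Fix a closed ball $B_0$, centred at the origin, that every $S_{j,k}$ maps into itself. Then $B=2B_0$ has the same property.

We usually suppress $\omega$ from the notation. For integers $m\le n$, let $\Lambda(m,n)=\prod_{i=m+1}^n\cI_{\omega_i}$. A word $\sigma\in\Lambda(m,n)$ has a map $S_\sigma=S_{\omega_{m+1},\sigma_{m+1}}\circ\dots\circ S_{\omega_n,\sigma_n}$ and a weight $p_\sigma=\prod_ip_{\omega_i,\sigma_i}$. The elements of
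\[
\cS(m,n)=\{S_\sigma:\sigma\in\Lambda(m,n)\}
\]
are the \emph{pieces} from level $m$ to level $n$. Different words may represent the same piece, but pieces ending at different levels are always regarded as different. For $S\in\cS(m,n)$ we write $n(S)=n$, we let $r_S$ be its ratio, and we put
\[
\ell(S)=-\log r_S,\qquad p(S)=\sum\{p_\sigma:\sigma\in\Lambda(m,n),\ S_\sigma=S\}.
\]
If $S\in\cS(l,m)$ and $S'\in\cS(m,n)$, then $SS'\in\cS(l,n)$ and $p(SS')\ge p(S)p(S')$. For $0<\rho\le1$, let $\cC_m(\rho)$ be the set of pieces starting at level $m$ with $e^{-\ell_+}\rho<r_S\le\rho$.

The letters $C$ and $c$ denote positive constants that may change from line to line.

\subsection{Self-similar measures and their local dimensions}

Choose $\sigma_1,\sigma_2,\dots$ independently, with $\sigma_i=k$ with probability $p_{\omega_i,k}$. The law of $\lim_nS_{\sigma_1\dots\sigma_n}(0)$ is the \emph{random self-similar measure} $\mu_\omega$, and its support $K_\omega\subseteq B_0$ is the \emph{random attractor}. Write $\mu_n=\mu_{\pi^n\omega}$, and write $S\mu$ for the image of $\mu$ under $S$. Every infinite word starting at level $m$ has a prefix representing a piece in $\cC_m(\rho)$, so
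\begin{equation}\label{eq:ss}
\mu_m=\sum_{S\in\cS(m,n)}p(S)\,S\mu_n,\qquad \mu_m\le\sum_{S\in\cC_m(\rho)}p(S)\,S\mu_{n(S)}.
\end{equation}

The lower and upper local dimensions of $\mu$ at $x\in\supp\mu$ are the lower and upper limits of $\log\mu(B(x,\rho))/\log\rho$ as $\rho\to0$. When they agree, their value is the local dimension. Let $E_{\omega,\alpha}$, $\underline E_{\omega,\alpha}$ and $\overline E_{\omega,\alpha}$ be the sets of points at which the local, lower local and upper local dimension of $\mu_\omega$ equals $\alpha$. We write $\dim_H$ and $\dim_P$ for Hausdorff and packing dimension, and give the empty set dimension $-\infty$.

For a compact set $X$ and $q\in\R$, let
\[
\Theta_\mu(X,q,\rho)=\sup\sum_i\mu(B(x_i,\rho))^q,
\]
where the supremum is over families of disjoint closed balls with centres in $X\cap\supp\mu$. The Legendre transform of a concave function $\tau$ is $\tau^*(\alpha)=\inf_q(q\alpha-\tau(q))$.

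\section{Multifractal Analysis under Weak Separation}\label{sec:3}

\subsection{Separation conditions}

\begin{definition}
The RIFS satisfies the \textbf{weak separation condition (WSC)} if there is an integer $N$ such that, for all $\omega\in\Omega$, $x\in\R^d$ and $0<\rho\le1$, at most $N$ pieces $S\in\cC_0(\rho)$ have $x\in S(B)$.
\end{definition}

For a single equicontractive IFS this is the usual condition. In general we must distinguish pieces ending at different levels, because they are followed by different environments. The WSC is assumed throughout Sections \ref{sec:3} and \ref{sec:4}. Comparing volumes shows that, for every ball $B'$ of radius $R\ge\rho$,
\begin{equation}\label{eq:vol}
\#\{S\in\cC_m(\rho):S(B)\cap B'\neq\emptyset\}\le C(R/\rho)^d.
\end{equation}

\begin{lemma}\label{lem:mult}
For $l<m<n$, the composition map $\cS(l,m)\times\cS(m,n)\to\cS(l,n)$ is at most $C\min(m-l,n-m)$-to-one.
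\end{lemma}

\begin{proof}
Fix the product $SS'$. Then $S$ determines $S'$, the ball $S(B)$ contains the point $SS'(0)$, and $\ell(S)$ is confined to an interval of length $\ell_+\min(m-l,n-m)$. Now apply the WSC.
\end{proof}

\subsection{Multifractal analysis for RIFS satisfying the WSC}

We can now state the first of our two main results.

\begin{theorem}\label{thm:wsc}
Let $(\fS,\Prob)$ satisfy the WSC. There is a non-random concave function $\tau:\R\to\R$ such that $\tau^*$ is non-negative on a compact interval $[\underline\alpha,\overline\alpha]$ and equals $-\infty$ elsewhere, and such that for $\Prob$-a.a.\ $\omega$ there is an open set $G_\omega$ with $\mu_\omega(G_\omega)=1$ and the following properties.
\begin{enumerate}
\item[(i)] For every $\alpha\in\R$ and every open set $O\subseteq G_\omega$ that meets $K_\omega$,
\begin{align*}
\tau^*(\alpha)&=\dim_H(O\cap E_{\omega,\alpha})=\dim_P(O\cap E_{\omega,\alpha})\\
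&=\dim_H(O\cap\underline E_{\omega,\alpha})=\dim_H(O\cap\overline E_{\omega,\alpha}).
\end{align*}
\item[(ii)] For every $\alpha\le\tau'(0+)$ the same equalities hold with $O=\R^d$.
\item[(iii)] For every $q\in\R$ and every compact $X\subseteq G_\omega$ whose interior meets $K_\omega$,
\[
\lim_{\rho\to0}\frac{\log\Theta_{\mu_\omega}(X,q,\rho)}{\log\rho}=\tau(q).
\]
If $q\ge0$, this also holds for $X=K_\omega$.
\end{enumerate}
\end{theorem}

The example of \cite{HL}, viewed as a RIFS with one letter, shows that the restriction on $\alpha$ in (ii) cannot be dropped. We prepare for the proof with some results that will be used again in Section \ref{sec:4}.

\subsection{Loop systems}

A \emph{system of cuts} is a non-empty random subset of $\Z$, defined jointly with $\omega$ so that the pair is stationary and ergodic. Its elements are called \emph{cuts}. By the ergodic theorem the cuts have positive density, and the gaps between consecutive cuts in $[0,n]$ are $o(n)$. The visit times of $\omega$ to a set of positive measure are an example.

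Suppose the cuts are partitioned into boundedly many classes, in a way that commutes with the shift. Choosing one class uniformly at random and passing to an ergodic component gives a new system of cuts. The law of $\omega$ is still $\Prob$, since $\Prob$ is ergodic. We call this \emph{thinning}. For instance, we may keep every $k$'th cut. A quantity depending on cuts is \emph{stationary} if it is measurable and its definition commutes with the shift.

\begin{lemma}\label{lem:king}
Let $g(m,n)$, defined for cuts $m<n$, be stationary and satisfy
\[
|g(m,n)|\le C(n-m),\qquad g(l,n)\ge g(l,m)+g(m,n)-C\sqrt{\min(m-l,n-m)}.
\]
Then there is a constant $\gamma$ such that almost surely, for each fixed $l$, we have $g(m,n)=\gamma(n-m)+o(n)$ as $n\to\infty$, uniformly over cuts $l\le m<n$.
\end{lemma}

\begin{proof}
Since $\sqrt a+\sqrt b-\sqrt{a+b}\ge\frac12\sqrt{\min(a,b)}$, we may subtract $2C\sqrt{n-m}$ and assume that $g$ is superadditive. Let $n_0<n_1<\cdots$ be the cuts from $l$ on, and put $G(i,j)=g(n_i,n_j)$. The shift from one cut to the next is an induced transformation, so it is ergodic, and $n_1-n_0$ is integrable. By Kingman's subadditive ergodic theorem, $G(0,j)=\gamma'j+o(j)$, where $\gamma'=\lim_L\mathbb{E}G(0,L)/L$ and the expectation is for the induced measure. Hence
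\[
G(i,j)\le G(0,j)-G(0,i)=\gamma'(j-i)+o(j).
\]
For the reverse inequality fix $L$, split $[i,j]$ at the indices in one residue class modulo $L$, and average over the classes. The two incomplete blocks contribute $o(j)$, so Birkhoff's theorem gives
\[
G(i,j)\ge\frac1L\sum_{k=i}^{j-L}G(k,k+L)-o(j)=(j-i)\frac{\mathbb{E}G(0,L)}{L}-o(j).
\]
Let $L\to\infty$, and use the fact that $n_j/j$ tends to a positive constant.
\end{proof}

\begin{definition}
A \textbf{loop system} consists of a system of cuts and, for cuts $m<n$, non-empty sets $\cD(m,n)\subseteq\cS(m,n)$ and weights $\pb(S)\in[p(S),1]$ for $S\in\cD(m,n)$. These are required to be stationary and to satisfy the following, with a non-random constant $C$.
\begin{enumerate}
\item[(L1)] If $S\in\cD(l,m)$ and $S'\in\cD(m,n)$, then $SS'\in\cD(l,n)$ and $\pb(SS')\le C\,\pb(S)\,\pb(S')$.
\item[(L2)] There is a non-empty stationary subset of the cuts, whose elements are called \textbf{gates}, with this property. For each gate $m$ there are a cut $m'\in(m,m+C]$ and $W_m\in\cD(m,m')$ such that
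\[
\mu_l(SW_m(B))\le\pb(S)\quad\text{for all cuts $l<m$ and all $S\in\cD(l,m)$.}
\]
\end{enumerate}
\end{definition}

Fix a loop system. For $S\in\cD(m,n)$ write $L=n-m$ and
\[
v(S)=\frac1L\bigl(\ell(S),-\log p(S)\bigr)\in Q:=[\ell_-,\ell_+]\times[0,\xi_+].
\]
For $v=(\chi,\xi)\in\R^2$ define the \emph{deviation}
\[
\dev(S,v)=|\ell(S)-L\chi|+(-\log p(S)-L\xi)^++(\log\pb(S)+L\xi)^+ .
\]
It is $2L$-Lipschitz in $v$ for the norm $\|\cdot\|_1$. As $p\le\pb$, we have
\begin{equation}\label{eq:dev}
\dev(S,v)\ge L\|v(S)-v\|_1,\qquad\dev(S,v(S))=\log\bigl(\pb(S)/p(S)\bigr).
\end{equation}
For $\lambda\in\mathbb{N}$ put $g_{v,\lambda}(m,n)=\log\sum_{S\in\cD(m,n)}e^{-\lambda\dev(S,v)}$.

\begin{lemma}\label{lem:h}
There are non-random continuous concave functions $h_\lambda$ on $\R^2$ such that almost surely, for all $v$ and $\lambda$,
\begin{equation}\label{eq:hl}
g_{v,\lambda}(m,n)=h_\lambda(v)(n-m)+o(n),
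\end{equation}
uniformly as in Lemma \ref{lem:king}. Let $h=\inf_\lambda h_\lambda$. If $h(v)>-\infty$, then $v\in Q$ and $h(v)\ge0$. In this case, whenever \eqref{eq:hl} holds, $0<\varepsilon<1$, the cut $n$ is large enough and $m\in[0,(1-\varepsilon)n]$ is a cut,
\begin{equation}\label{eq:many}
\#\{S\in\cD(m,n):\dev(S,v)\le\varepsilon L\}\ge e^{(h(v)-\varepsilon)L}.
\end{equation}
\end{lemma}

\begin{proof}
Let $S\in\cD(l,m)$ and $S'\in\cD(m,n)$, and let $v''$ be the average of $v$ and $v'$ with weights $m-l$ and $n-m$. By (L1), $\dev(SS',v'')\le\dev(S,v)+\dev(S',v')+C$. Lemma \ref{lem:mult} therefore gives
\[
g_{v'',\lambda}(l,n)\ge g_{v,\lambda}(l,m)+g_{v',\lambda}(m,n)-C_\lambda\sqrt{\min(m-l,n-m)}.
\]
With $v=v'$, Lemma \ref{lem:king} yields \eqref{eq:hl} for all rational $v$, and hence for all $v$ by the Lipschitz bound. Letting $m/n$ tend to a number in $(0,1)$ shows that $h_\lambda$ is concave.

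Suppose $h(v)>-\infty$. Let $H=\max_j\log\#\cI_j$ and choose $\lambda$ with $H-\lambda\varepsilon<h(v)-1$. The sum defining $g_{v,\lambda}(m,n)$ is at least $e^{h(v)L-o(n)}$. Its terms are at most $1$, and those with $\dev(S,v)>\varepsilon L$ contribute at most $e^{(h(v)-1)L}$. This proves \eqref{eq:many}. In particular the set in \eqref{eq:many} is non-empty. As $\varepsilon$ is arbitrary, $v\in Q$ by \eqref{eq:dev}, and $h_\lambda(v)\ge0$ for every $\lambda$.
\end{proof}

The \emph{spectrum} of the loop system is the function
\begin{equation}\label{eq:f}
f(\alpha)=\sup_{\chi>0}\frac{h(\chi,\alpha\chi)}{\chi}.
\end{equation}
Since $h$ is concave and upper semi-continuous, the set $\{(\chi,\xi,z):0\le z\le h(\chi,\xi)\}$ is compact and convex. Its image under the projective map $(\chi,\xi,z)\mapsto(\xi/\chi,z/\chi)$ is $\{(\alpha,y):0\le y\le f(\alpha)\}$, which is therefore also compact and convex. Thus the supremum in \eqref{eq:f} is attained, and $f$ is continuous, concave and non-negative on a compact interval (possibly empty) and is $-\infty$ elsewhere.

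The next two results hold on the set of full measure given by Lemma \ref{lem:h}, for all values of the parameters at once.

\begin{proposition}\label{prop:moran}
Suppose $f(\alpha)\ge0$. Let $l$ be a cut, $n>l$ a gate and $S\in\cD(l,n)$. There is a compact set $X\subseteq\supp\mu_n$ with $\dim_HX\ge f(\alpha)$ such that $\mu_n$ has local dimension $\alpha$ at every point of $X$, and $\mu_l$ has local dimension $\alpha$ at every point of $S(X)$.
\end{proposition}

\begin{proof}
Take $v=(\chi,\alpha\chi)$ with $h(v)=\chi f(\alpha)$. Choose gates $n=m_0<m_1<\cdots$ with $m_{k+1}>m_k'$, with $L_k=m_{k+1}-m_k\to\infty$, and with $L_k/m_k\to0$. If the last convergence is slow enough, \eqref{eq:many} provides non-empty sets $\cD_k\subseteq\cD(m_k',m_{k+1})$ such that
\[
\#\cD_k\ge e^{h(v)L_k-o(L_k)},\qquad\max_{S'\in\cD_k}\dev(S',v)=o(L_k).
\]
Given $S_k\in\cD_k$ for $k\ge0$, put $T_0=\id$ and $T_{k+1}=T_kW_{m_k}S_k$. Let $X$ be the set of all the limits $x=\lim_kT_k(0)$. Since $k=o(m_k)$, (L1) shows that, uniformly in the choices,
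\begin{gather*}
\ell(T_k)=\chi m_k+o(m_k),\qquad p(T_k)\ge e^{-\alpha\chi m_k-o(m_k)},\\
\pb(ST_k)\le e^{-\alpha\chi m_k+o(m_k)}.
\end{gather*}
We have $x\in T_kW_{m_k}(B_0)$, and $B_0\subseteq\inte B$. So $B(Sx,cr_{T_k})\subseteq ST_kW_{m_k}(B)$, and (L2) and \eqref{eq:ss} give
\[
\mu_l(B(Sx,cr_{T_k}))\le\pb(ST_k),\qquad\mu_n(B(x,Cr_{T_k}))\ge p(T_k).
\]
As $\mu_l\ge p(S)S\mu_n$ and $m_{k+1}/m_k\to1$, both local dimensions equal $\alpha$.

Let $\nu$ be the law of $x$ when the $S_k$ are independent and uniformly distributed. Given a small $\rho$, let $k$ be the largest index for which every $T_k$ has ratio at least $\rho$. Then $\chi m_k=(1+o(1))\log(1/\rho)$. By \eqref{eq:vol}, a ball of radius $\rho$ meets $T_k(B)$ for at most $C\log(1/\rho)$ pieces $T_k$. By Lemma \ref{lem:mult}, each of these comes from at most $\prod_{i<k}CL_i=e^{o(m_k)}$ sequences $(S_0,\dots,S_{k-1})$. So the ball has $\nu$-measure at most $e^{-h(v)m_k+o(m_k)}=\rho^{f(\alpha)-o(1)}$, and the mass distribution principle finishes the proof.
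\end{proof}

\begin{lemma}\label{lem:count}
Let $\Gamma\subseteq\R^2$ be compact, let $s,q\in\R$, and suppose that $h(\chi,\xi)<s\chi+q\xi$ on $\Gamma$. There is $\delta>0$ such that, uniformly as in Lemma \ref{lem:king},
\[
\sum\Bigl\{r_S^s\,p(S)^q:S\in\cD(m,n),\ \min_{v\in\Gamma}\dev(S,v)\le\delta L\Bigr\}\le e^{-\delta L+o(n)}.
\]
\end{lemma}

\begin{proof}
For $v=(\chi,\xi)\in\Gamma$, choose $\lambda$ and then $\eta>0$ so that
\[
h_\lambda(v)-s\chi-q\xi+(\lambda+|s|+|q|)\eta<-\eta.
\]
At most $\exp(g_{v,\lambda}(m,n)+\lambda\eta L)$ pieces have $\dev(S,v)\le\eta L$. By \eqref{eq:dev} and \eqref{eq:hl}, they contribute at most $e^{-\eta L+o(n)}$ to the sum. Cover $\Gamma$ by finitely many of the $\|\cdot\|_1$-balls with centre $v$ and radius $\eta/4$, and let $\delta$ be half the smallest of the corresponding $\eta$.
\end{proof}

\subsection{Maximal neighbourhoods}\label{ss:max}

For a piece $S$ starting at level $m$, let
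\[
\cN(S)=\{T\in\cC_m(r_S):T(B)\cap S(B)\ne\emptyset\}.
\]
These sets have bounded size by \eqref{eq:vol}. If $S$ ends at the level where $W$ starts, then $T\mapsto ST$ embeds $\cN(W)$ in $\cN(SW)$. Consequently
\begin{equation}\label{eq:max}
\#\cN(SW)\le\#\cN(W)\quad\Longrightarrow\quad\cN(SW)=\{ST:T\in\cN(W)\}.
\end{equation}

Choose $\omega\in\supp\Prob$, $n\ge1$ and $W\in\cS(0,n)$ to maximize $\#\cN(W)$. Let $w=\omega_1\dots\omega_{|w|}$, where $|w|$ exceeds the level at which any piece of ratio greater than $e^{-\ell_+}r_W$ can end. Then $w$ occurs with positive probability and determines $\cN(W)$. Put $U=W(B)$. For a general $\omega$, call $m$ a \emph{marker} if $\omega_{m+1}\dots\omega_{m+|w|}=w$. In that case $W$ is a piece starting at level $m$.

\begin{lemma}\label{lem:prod}
Almost surely, for every marker $m$, every $S\in\cS(l,m)$ with $l\le m$, and every Borel set $E\subseteq U$,
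\[
p(S)\,\mu_m(E)\le\mu_l(S(E))\le C\,\mu_l(S(B))\,\mu_m(E).
\]
\end{lemma}

\begin{proof}
The first inequality follows from \eqref{eq:ss}. By maximality \eqref{eq:max} applies, so \eqref{eq:ss} with $\rho=r_{SW}$ gives
\[
\mu_l(S(E))\le\sum_{T\in\cN(W)}p(ST)\,T\mu_{n(T)}(E).
\]
Here $p(ST)\le\mu_l(S(B))$ and $T\mu_{n(T)}\le e^{\xi_+|w|}\mu_m$.
\end{proof}

Take every $|w|$'th marker as a cut, and for cuts $m<n$ put
\[
\cD(m,n)=\{S\in\cS(m,n):S(B)\subseteq U\},\qquad\pb(S)=\mu_m(S(B)).
\]
The set $\cD(m,n)$ contains every extension of $W$ to level $n$, and (L1) follows from Lemma \ref{lem:prod}. The inequality in (L2) holds for any choice of $W_m$, so the gates may be taken to be the cuts followed by a gap of length at most $C$, for $C$ large. Thus we have a loop system. Let $f_0$ be its spectrum, and define
\[
\tau(q)=\inf_\alpha\,(q\alpha-f_0(\alpha)).
\]

\begin{proposition}\label{prop:lq}
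Almost surely, for every cut $l$, every compact $X\subseteq\inte U$, every $q\in\R$ and every $t<\tau(q)$, we have $\Theta_{\mu_l}(X,q,\rho)\le\rho^{t-o(1)}$ as $\rho\to0$.
\end{proposition}

\begin{proof}
Put $\rho'=\rho$ if $q\ge0$ and $\rho'=\rho/\log^2\rho$ if $q<0$. Given $x\in X\cap\supp\mu_l$, choose $T\in\cC_l(\rho')$ to maximize
\[
p(T)\exp(-|T(0)-x|/\rho').
\]
Some piece $T'\in\cC_l(\rho')$ has $x\in T'(B)$, and its weight is at least $(\rho')^C$. Hence $|T(0)-x|\le C\rho'\log(1/\rho')$. For small $\rho$ it follows that $T(B)\subseteq U$ and, if $q<0$, that $T(B)\subseteq B(x,\rho)$. By maximality, $p(T')\le Cp(T)$ whenever $T'\in\cC_l(\rho')$ and $T'(B)$ meets $T(B)$ or $B(x,\rho')$. Using \eqref{eq:ss} and \eqref{eq:vol} we obtain, for either sign of $q$,
\[
\mu_l(T(B))\le Cp(T),\qquad\mu_l(B(x,\rho))^q\le C_q\,p(T)^q.
\]

Extend $T$ in any way to a piece $S$ ending at the next cut $n$. This adds $o(\log(1/\rho))$ letters. Thus $S\in\cD(l,n)$, $r_S=\rho^{1+o(1)}$, and
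\[
\rho^{o(1)}p(T)\le p(S)\le\pb(S)\le Cp(T).
\]
In particular $\dev(S,v(S))=o(n)$. Since $|S(0)-x|\le C\rho\log(1/\rho)$, a given $S$ arises from at most $\rho^{-o(1)}$ centres of disjoint balls of radius $\rho$. Therefore, for any fixed $\delta>0$ and all small $\rho$,
\[
\Theta_{\mu_l}(X,q,\rho)\le\rho^{t-o(1)}\sum_{n}\ \sum_{\substack{S\in\cD(l,n)\\ \dev(S,v(S))\le\delta(n-l)}}r_S^{-t}p(S)^q,
\]
where $n$ runs over the cuts greater than $l$. On $Q$ we have $h(\chi,\xi)\le\chi f_0(\xi/\chi)<q\xi-t\chi$. So the double sum is finite for small $\delta$, by Lemma \ref{lem:count} with $\Gamma=Q$ and $s=-t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:wsc}]
If $f_0$ were identically $-\infty$, Proposition \ref{prop:lq} would hold with $q=0$, $t=1$ and $X=W(B_0)$, which is absurd. So $\tau$ is finite and concave, and $\tau^*=f_0$. Let $G_\omega$ be the union of the open sets $S(\inte U)$, over all markers $m\ge0$ and all $S\in\cS(0,m)$. A random infinite word almost surely follows a word representing $W$ after some marker, and $W(B_0)\subseteq\inte U$. Hence $\mu_\omega(G_\omega)=1$.

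We first claim that
\begin{equation}\label{eq:theta}
\Theta_{\mu_\omega}(X,q,\rho)\le\rho^{\tau(q)-o(1)}
\end{equation}
if $X\subseteq G_\omega$ is compact, and also if $X=K_\omega$ and $q\ge0$. Given a marker $m\ge0$, take a cut $l\le m-|w|$ and a piece $S'\in\cS(l,m)$ extending $W$. By Lemma \ref{lem:prod}, the measures $E\mapsto\mu_0(S(E))$ and $E\mapsto\mu_l(S'(E))$ are both comparable to $\mu_m$ on $U$. Since $S'(\inte U)\subseteq\inte U$, Proposition \ref{prop:lq} gives \eqref{eq:theta} for compact subsets of $S(\inte U)$, and so for compact subsets of $G_\omega$. For the second case take a cut $l\le-|w|$ and $S'\in\cS(l,0)$ extending $W$. Then $\mu_l\ge p(S')S'\mu_0$ and $S'(K_\omega)\subseteq\inte U$, so the proposition applies again.

The upper bounds now follow in the standard way. Suppose \eqref{eq:theta} holds for $X$ and $q$, and let $\varepsilon>0$. For small $\rho$, the set of $x\in X\cap K_\omega$ with $\mu_\omega(B(x,\rho))^q\ge\rho^{q\alpha+\varepsilon}$ is covered by at most $\rho^{\tau(q)-q\alpha-2\varepsilon}$ balls of radius $2\rho$. A point of $X$ in $\underline E_{\omega,\alpha}\cup\overline E_{\omega,\alpha}$ lies in this set for infinitely many dyadic $\rho$, and a point of $X\cap E_{\omega,\alpha}$ does so for all small $\rho$. So the four dimensions in (i), with $X$ in place of $O$, are at most $q\alpha-\tau(q)$, and the sets are empty if this number is negative. This gives the upper bounds in (i). It also gives those in (ii), because $\tau^*(\alpha)=\inf_{q\ge0}(q\alpha-\tau(q))$ when $\alpha\le\tau'(0+)$.

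For the lower bounds, let $O$ be any open set meeting $K_\omega$ and let $f_0(\alpha)\ge0$. Choose a cut $l>0$ and $S'\in\cS(0,l)$ with $S'(B)\subseteq O$. Proposition \ref{prop:moran} gives a set $S(X)\subseteq S(B_0)\subseteq\inte U$, of Hausdorff dimension at least $f_0(\alpha)$, on which $\mu_l$ has local dimension $\alpha$. By Lemma \ref{lem:prod}, $S'S(X)\subseteq O\cap E_{\omega,\alpha}$. This completes (i) and (ii).

Finally, let $X$ and $q$ be as in (iii) and choose $\alpha$ with $\tau(q)=q\alpha-f_0(\alpha)$. Given $\varepsilon>0$, by (i) there is a non-empty set $Y\subseteq X\cap E_{\omega,\alpha}$ with $\dim_HY\ge f_0(\alpha)-\varepsilon$ such that $\rho^{\alpha+\varepsilon}\le\mu_\omega(B(x,\rho))\le\rho^{\alpha-\varepsilon}$ for all $x\in Y$ and all $\rho$ below a fixed bound. The lower box dimension of $Y$ is at least $\dim_HY$, so $\Theta_{\mu_\omega}(X,q,\rho)\ge\rho^{\tau(q)+(2+|q|)\varepsilon}$ for all small $\rho$. Together with \eqref{eq:theta}, this proves (iii).
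\end{proof}

\section{The Full Spectrum under Finite Merging}\label{sec:4}

\subsection{Merging neighbours}

For a finite word $a$ over $\cA$, let $\cS_a$ denote the set $\cS(0,|a|)$ for any $\omega$ with $\omega_1\dots\omega_{|a|}=a$.

\begin{definition}
A similarity $t$ is a \textbf{merging neighbour} if there are finite words $a,b$ and pieces $S,T\in\cS_a$ and $S',T'\in\cS_b$ such that $t=S^{-1}T$ and $SS'=TT'$. Let $F$ be the set of merging neighbours. The RIFS has \textbf{finite merging} if $F$ is finite.
\end{definition}

This condition places no restriction on pieces that meet without ever producing an exact overlap. It is in the spirit of the finite overlap type of \cite{BB}, and it holds for every RIFS of finite type; see Section \ref{sec:5}. Our second main result is the following.

\begin{theorem}\label{thm:full}
Let $(\fS,\Prob)$ satisfy the WSC and have finite merging. There are non-random functions $f_1,\dots,f_k$, with $k\le2^{\#F-1}$, each continuous, concave and non-negative on a compact interval and equal to $-\infty$ elsewhere, such that for $\Prob$-a.a.\ $\omega$,
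\[
\dim_HE_{\omega,\alpha}=\dim_PE_{\omega,\alpha}=\max_{1\le i\le k}f_i(\alpha)\qquad\text{for all }\alpha\in\R.
\]
In particular, the set of attainable local dimensions of $\mu_\omega$ is almost surely a fixed union of at most $k$ compact intervals, some of which may be points.
\end{theorem}

Even for one IFS of finite type, the set of local dimensions can have arbitrarily many components \cite{Ha}, so there is no absolute bound on $k$. The $f_i$ will be the spectra of loop systems, which we construct next. We assume finite merging for the rest of this section.

\subsection{Recurrent sets of neighbours}

Say that $t$ \emph{has a past} if $t=S^{-1}T$ with $S,T$ in some $\cS_a$. Say that it \emph{has a future} if $S'=tT'$ with $S',T'$ in some $\cS_b$. Then $F$ consists of the maps that have both. Let $S,T\in\cS_a$. If $t$ has a past then so does $S^{-1}tT$, and if $S^{-1}tT$ has a future then so does $t$. Hence, for $S,T\in\cS(l,m)$ and $S',T'\in\cS(m,n)$,
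\begin{equation}\label{eq:between}
t\in F\ \text{ and }\ (SS')^{-1}tTT'\in F\quad\Longrightarrow\quad S^{-1}tT\in F.
\end{equation}

Let $\mathcal V$ be the family of subsets of $F$ that contain the identity. For $V\in\mathcal V$ and $S\in\cS_a$ put
\[
V\cdot S=F\cap\{S^{-1}tT:t\in V,\ T\in\cS_a\}\in\mathcal V.
\]
By \eqref{eq:between}, $(V\cdot S)\cdot S'=V\cdot(SS')$. Therefore
\[
\varphi(a)=\{(V,V\cdot S):V\in\mathcal V,\ S\in\cS_a\}
\]
defines a homomorphism from words over $\cA$ to the finite monoid $\mathcal M$ of relations on $\mathcal V$. Write $\varphi(m,n)=\varphi(\omega_{m+1}\dots\omega_n)$.

\begin{lemma}\label{lem:regen}
There are a system of cuts and a non-random $\mathbf e\in\mathcal M$ such that $\varphi(m,n)=\mathbf e$ for all cuts $m<n$.
\end{lemma}

\begin{proof}
The right ideals $\varphi(0,n)\mathcal M$ and the left ideals $\mathcal M\varphi(-n,0)$ decrease with $n$, so they are eventually constant. Hence there are ideals $\mathcal R$, $\mathcal L$ and an integer $n_0\ge1$ such that, on a set of positive measure, they equal $\mathcal R$ and $\mathcal L$ for all $n\ge n_0$. Take every $n_0$'th visit to this set as a cut. Then all the elements $\varphi(m,n)$, for cuts $m<n$, lie in
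\[
\mathcal H=\{y\in\mathcal M:y\mathcal M=\mathcal R,\ \mathcal My=\mathcal L\}.
\]
Green's theorem \cite[Theorem 2.2.5]{Ho} states that such a set (an $\mathcal H$-class) is a group if it contains the product of some two of its elements. This is so here, since $\varphi(l,m)\varphi(m,n)=\varphi(l,n)$. Let $\mathbf e$ be the identity of the group. Declaring cuts $m<n$ equivalent when $\varphi(m,n)=\mathbf e$ partitions the cuts into at most $\#\mathcal H$ classes. Now thin.
\end{proof}

We use these cuts from now on. Call $V\in\mathcal V$ \emph{recurrent} if $(V,V)\in\mathbf e$. For such $V$ and cuts $m<n$, put
\begin{gather*}
\cD_V(m,n)=\{S\in\cS(m,n):V\cdot S=V\},\\
\pb_V(S)=\max_{t\in V}\ \sum\{p(T):T\in\cS(m,n),\ S^{-1}tT\in F\}.
\end{gather*}

\begin{lemma}\label{lem:loopV}
For each recurrent $V$, these data form a loop system.
\end{lemma}

\begin{proof}
The sets $\cD_V(m,n)$ are non-empty by Lemma \ref{lem:regen} and are closed under composition. Taking $t=\id$ and $T=S$ shows that $p(S)\le\pb_V(S)\le1$. If $t\in V$, $S\in\cD_V(l,m)$ and $(SS')^{-1}tTT'\in F$, then $S^{-1}tT\in V\cdot S=V$ by \eqref{eq:between}. Summing first over $T'$ and then over $T$ gives $\pb_V(SS')\le\pb_V(S)\pb_V(S')$. This is (L1).

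Let $N_V$ be the largest integer which, with positive probability, equals $\#\cN(W)$ for some cuts $m<m'$ and some $W\in\cD_V(m,m')$. Call a cut $m$ a gate if this value is attained by some $W_m\in\cD_V(m,m')$ with $m'\le m+C$. Gates exist if $C$ is large. Let $m$ be a gate and $S\in\cD_V(l,m)$. Since $SW_m\in\cD_V(l,m')$, the conclusion of \eqref{eq:max} holds for $SW_m$.

Consider an infinite word, starting at level $l$, that codes a point of $SW_m(B)$. It has a prefix representing a piece of $\cN(SW_m)$, and that piece is $ST'$ for some $T'$ starting at level $m$. So the piece $T$ represented by the first $m-l$ letters satisfies $S^{-1}T\in F$. Thus $\mu_l(SW_m(B))\le\pb_V(S)$, which is (L2).
\end{proof}

Let $f_V$ be the spectrum of this loop system, and let $f=\max_Vf_V$, the maximum being over recurrent $V$.

\subsection{The upper bound}

Fix $\alpha\ge0$ and $\delta>0$. For cuts $0\le m<n$ and $L=n-m$, call $S\in\cS(m,n)$ \emph{good} if, for some recurrent $V$,
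\[
S\in\cD_V(m,n),\qquad p(S)\ge r_S^\alpha e^{-\delta L/2},\qquad\pb_V(S)\le r_S^\alpha e^{\delta L/2}.
\]

\begin{proposition}\label{prop:good}
There is $c_0\in(0,1)$, depending only on $\alpha$, $\delta$ and $\fS$, with the following property. Let $x\in E_{\omega,\alpha}$ and $\kappa>0$, and let $u$ be large enough. For every interval $I\subseteq[0,u]$ with $|I|\ge\kappa u$, there are $R\in\cS(0,m)$ and a good $S\in\cS(m,n)$ such that
\[
x\in RS(B),\qquad[\ell(R),\ell(RS)]\subseteq I,\qquad\ell(S)\ge c_0|I|.
\]
\end{proposition}

\begin{proof}
Error terms refer to $u\to\infty$ and may depend on $\omega$ and $x$. We consider pieces $R$ starting at level $0$ with $x\in R(B)$ and $\ell(R)\le u+\ell_+$, and we put
\[
\lag(R)=-\log p(R)-\alpha\ell(R).
\]
Since $F$ is finite and the local dimension at $x$ is $\alpha$,
\begin{equation}\label{eq:a}
\sum_{t\in F}p(Rt)\le\mu_\omega(B(x,Cr_R))\le e^{-\alpha\ell(R)+o(u)},
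\end{equation}
where the sum is over those $Rt$ that belong to $\cS(0,n(R))$. In particular $\lag(R)\ge-o(u)$.

Conversely, for each $y\in[0,u]$ there is $R\in\cC_0(e^{-y})$ with $x\in R(B)$ and $\lag(R)\le o(u)$. To see this, apply \eqref{eq:ss} to $B(x,ce^{-y})$, with $c$ so small that every contributing piece has $x\in R(B)$. There are at most $N$ such pieces. We call such an $R$ a \emph{leader} at $y$.

\emph{Step 1: a good word for each piece.} For $\sigma\in\Lambda(0,n)$, let $\sigma(k,k')\in\cS(k,k')$ be the piece represented by $\sigma_{k+1}\dots\sigma_{k'}$. We call the pieces $R_k=\sigma(0,k)$ the \emph{ancestors} along $\sigma$. We claim that each $R\in\cS(0,n)$ is represented by a word $\sigma$ such that
\begin{equation}\label{eq:geo}
p(R_{k'})\le(n+1)^2\,\#F\;p(R_k)\,p(\sigma(k,k'))\qquad\text{for all }0\le k<k'\le n.
\end{equation}
Choose $\sigma$ at random among the words representing $R$, with probability $p_\sigma/p(R)$. Given $R_{k'}$, the piece $R_k$ takes at most $\#F$ values, and it takes each with conditional probability $p(R_k)p(\sigma(k,k'))/p(R_{k'})$. So each pair $(k,k')$ violates \eqref{eq:geo} with probability at most $(n+1)^{-2}$, and the claim follows.

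For such a word, \eqref{eq:geo} and the inequality $p(R_{k'})\ge p(R_k)p(\sigma(k,k'))$ give
\begin{equation}\label{eq:lag}
-\log p(\sigma(k,k'))-\alpha\ell(\sigma(k,k'))=\lag(R_{k'})-\lag(R_k)+O(\log u).
\end{equation}
With $C_1=1+\alpha+\xi_+/\ell_-$, it follows that
\begin{equation}\label{eq:lip}
|\lag(R_{k'})-\lag(R_k)|\le C_1|\ell(R_{k'})-\ell(R_k)|+O(\log u).
\end{equation}

\emph{Step 2: a word that does not lag.} Let $0<\eta<1$ and $\theta=\eta/(8C_1)$. We find an interval $J\subseteq I$ with $|J|\ge\theta^N|I|$, and a word $\sigma$ as in Step 1 representing a leader at $\max J$, such that
\begin{equation}\label{eq:tight}
|\lag(R_k)|\le\eta|J|\qquad\text{whenever }\ell(R_k)\in J.
\end{equation}

Put $I_0=I$. Given $I_i$, let $\sigma^i$ be a word as in Step 1 for a leader at $\max I_i$. By \eqref{eq:lip}, the ancestors along $\sigma^i$ with $\ell\in I_i$ have lag at most $2C_1|I_i|$. If all of them have lag at most $\eta|I_i|$, we stop and take $J=I_i$. Otherwise choose one with larger lag, and let $I_{i+1}\subseteq I_i$ be an interval of length $\theta|I_i|$ containing its value of $\ell$. By \eqref{eq:lip}, every ancestor along $\sigma^i$ with $\ell\in I_{i+1}$ has lag greater than $\eta|I_i|/2>2C_1|I_{i+1}|$.

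Suppose we do not stop at any $i\le N$, and let $y$ be the midpoint of $I_{N+1}$. Each of $\sigma^0,\dots,\sigma^N$ has an ancestor in $\cC_0(e^{-y})$, and its value of $\ell$ lies in $I_{N+1}$. The lags of these $N+1$ pieces strictly decrease with $i$, so the pieces are distinct. All of their images of $B$ contain $x$, contrary to the WSC.

\emph{Step 3: closing a loop.} Let $0<\zeta\le1/4$, $M=2^{\#F}$ and $L_0=|J|/(2\ell_+)$. The gaps between the relevant cuts are $o(u)$. So we can choose cuts $k_0<k_1<\dots<k_M$ with all $\ell(R_{k_i})\in J$ and
\[
k_i-k_0=\zeta^{M-i}L_0+o(u)\qquad(1\le i\le M).
\]
Two of the $M$ sets $\{\id\}\cdot\sigma(k_0,k_i)\in\mathcal V$ coincide. Say they equal $V$ for the indices $i<j$. Put $R=R_{k_i}$, $S=\sigma(k_i,k_j)$ and $L=k_j-k_i$. Then $V\cdot S=V$, so $V$ is recurrent by Lemma \ref{lem:regen}, and $S\in\cD_V(k_i,k_j)$. Moreover
\[
L\ge\zeta^ML_0,\qquad k_i-k_0\le2\zeta L.
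\]
By \eqref{eq:lag} and \eqref{eq:tight},
\begin{equation}\label{eq:g1}
-\log p(S)-\alpha\ell(S)\le2\eta|J|+o(u).
\end{equation}

Next let $t\in V$, and write $t=\sigma(k_0,k_i)^{-1}T_0$ with $T_0\in\cS(k_0,k_i)$. If $T\in\cS(k_i,k_j)$ and $t'=S^{-1}tT\in F$, then $R_{k_0}T_0T=R_{k_j}t'$. Hence $p(R_{k_0})p(T_0)p(T)\le p(R_{k_j}t')$. Distinct $T$ give distinct $t'$, so \eqref{eq:a} shows that
\[
\pb_V(S)\le p(R_{k_0})^{-1}\exp\bigl(\xi_+(k_i-k_0)-\alpha\ell(R_{k_j})+o(u)\bigr).
\]
Using \eqref{eq:tight} at $k_0$, and $\ell(R_{k_j})-\ell(R_{k_0})\ge\ell(S)$, we obtain
\begin{equation}\label{eq:g2}
\log\pb_V(S)+\alpha\ell(S)\le2\zeta\xi_+L+\eta|J|+o(u).
\end{equation}

Now choose $\zeta$ with $2\zeta\xi_+\le\delta/4$, and then $\eta$ with $2\eta\ell_+\zeta^{-M}\le\delta/8$. The second choice ensures that $\eta|J|\le\delta L/8$. Since $L$ is at least a fixed multiple of $u$, \eqref{eq:g1} and \eqref{eq:g2} show that $S$ is good when $u$ is large. Finally $\ell(S)\ge\ell_-L\ge c_0|I|$ with $c_0=\ell_-\zeta^M\theta^N/(2\ell_+)$.
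\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:full}]
The functions $f_i$ are the $f_V$ that are not identically $-\infty$. We work on the set of full measure where Lemma \ref{lem:h} holds for all of the loop systems $\cD_V$.

Suppose $f_V(\alpha)\ge0$. Choose a cut $l\le0$, a gate $n>0$ and $S\in\cD_V(l,n)$, and let $X$ be given by Proposition \ref{prop:moran}. Write $S=S'S''$ with $S'\in\cS(l,0)$ and $S''\in\cS(0,n)$. Then
\[
\mu_l\ge p(S')S'\mu_0\ge p(S')p(S'')S\mu_n.
\]
The two outer measures have local dimension $\alpha$ on $S(X)$, so $S''(X)\subseteq E_{\omega,\alpha}$. Hence $\dim_HE_{\omega,\alpha}\ge f(\alpha)$.

For the upper bound we may assume $\alpha\ge0$. Take $s>f(\alpha)$ if $f(\alpha)\ge0$, and $s=0$ if $f(\alpha)=-\infty$. Apply Lemma \ref{lem:count} to each $\cD_V$, with $q=0$ and $\Gamma=\{(\chi,\alpha\chi):\ell_-\le\chi\le\ell_+\}$. Let $\delta$ be the smallest of the resulting constants, and use it to define good pieces. A good piece has deviation at most $\delta L$ from the point of $\Gamma$ with $\chi=\ell(S)/L$. Therefore
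\begin{equation}\label{eq:goodsum}
\sum_{S\in\cS(m,n)\text{ good}}r_S^s\le e^{-\delta(n-m)+o(n)}.
\end{equation}
If $f(\alpha)=-\infty$, this says that there are no good pieces when $n$ is large and $n-m$ is comparable to $n$. Proposition \ref{prop:good} with $I=[0,u]$ then shows that $E_{\omega,\alpha}$ is empty.

Now suppose $f(\alpha)\ge0$. Given $\varepsilon>0$, choose $j$ with $(1-c_0)^j<\varepsilon$ and put $\kappa=2^{-j}\varepsilon$. Let $x\in E_{\omega,\alpha}$ and let $u$ be a large integer. Starting from $[0,u]$, remove from each remaining interval of length at least $\kappa u$ the subinterval given by Proposition \ref{prop:good}, and do this $j$ times. What is left has length at most $(1-c_0)^ju+2^j\kappa u\le2\varepsilon u$. So there are $k<2^j$ non-overlapping intervals
\[
[a_i,b_i]=[\ell(R_i),\ell(R_iS_i)]\subseteq[0,u],
\]
listed from left to right and of total length at least $(1-2\varepsilon)u$, where $S_i\in\cS(m_i,n_i)$ is good and $x\in R_iS_i(B)$.

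Let $A_u$ be the set of all $x\in B$ for which such data exist. There are $u^{O(1)}$ choices for $k$, the levels $m_i,n_i\le u/\ell_-$, and the integer parts of the $a_i$ and $b_i$. Fix these, and put $b_0=0$ and $R_0=S_0=\id$. The ball $R_i(B)$ meets $R_{i-1}S_{i-1}(B)$. So by \eqref{eq:vol} there are at most $Ce^{d(a_i-b_{i-1})}$ choices of $R_i$ once $R_{i-1}S_{i-1}$ is known. By \eqref{eq:goodsum} there are at most $e^{s(b_i-a_i)+o(u)}$ choices of $S_i$. Lastly, $R_kS_k(B)$ is covered by $Ce^{d(u-b_k)}$ balls of radius $e^{-u}$. Altogether $A_u$ is covered by
\[
\exp\bigl((s+2d\varepsilon)u+o(u)\bigr)
\]
balls of radius $e^{-u}$. Hence each set $\bigcap_{u\ge u_0}A_u$ has upper box dimension at most $s+2d\varepsilon$. These countably many sets cover $E_{\omega,\alpha}$, so $\dim_PE_{\omega,\alpha}\le s+2d\varepsilon$. Let $\varepsilon\to0$ and $s\to f(\alpha)$.
\end{proof}

\section{Examples}\label{sec:5}

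\subsection{Systems without exact overlaps}

A RIFS satisfies the \emph{uniform open set condition} if there is a non-empty bounded open set $O$ such that, for each $j$, the sets $S_{j,k}(O)$ are disjoint subsets of $O$. The uniform strong separation condition of \cite{HHT} implies this: take a small neighbourhood of the compact set in its definition. Under the uniform open set condition, distinct words in $\Lambda(0,n)$ have distinct maps. The WSC also holds, by comparing volumes, because a word has boundedly many prefixes in $\cC_0(\rho)$. So the next result contains the dimension formulas of \cite[Theorem 3.3]{HHT}. As there, $\beta(q)$ is defined by
\[
\int\log\sum_{k\in\cI_{\omega_1}}p_{\omega_1,k}^q\,r_{\omega_1,k}^{\beta(q)}\,d\Prob(\omega)=0.
\]

\begin{corollary}
Suppose the WSC holds and $\sigma\mapsto S_\sigma$ is injective on $\Lambda(0,n)$ for all $\omega$ and $n$. Then Theorem \ref{thm:wsc} holds with $\tau=-\beta$ and $G_\omega=\R^d$.
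\end{corollary}

\begin{proof}
By the ergodic theorem, if $s>\beta(q)$ then the sum of $p(S)^qr_S^s$ over all pieces starting at level $0$ is finite. Let $x\in K_\omega$. The ball $B(x,\rho)$ contains $S(B)$ for some $S\in\cC_0(c\rho)$, and it meets $S(B)$ for some $S\in\cC_0(\rho)$ with $p(S)\ge c\mu_\omega(B(x,\rho))$. Using the first piece if $q<0$ and the second if $q\ge0$, we get $\Theta_{\mu_\omega}(K_\omega,q,\rho)=O(\rho^{-s})$. In particular $\tau\ge-\beta$.

For the converse we use the loop system of Subsection \ref{ss:max}. Fix a cut $l$, let $m$ be a large cut and let $n$ be the next one. Let $S'\in\cS(l,m)$ be any piece extending $W$, and extend $S'W$ to a piece $S\in\cD(l,n)$. By \eqref{eq:max} and injectivity, every infinite word coding a point of $S'W(B)$ begins with the word of $S'$. Hence $\pb(S)\le p(S')\le e^{o(n)}p(S)$. For $t<\tau(q)$, Lemma \ref{lem:count} with $\Gamma=Q$ now shows that $\sum_{S'}r_{S'}^{-t}p(S')^q$ decays exponentially in $m$. So $-t>\beta(q)$, and $\tau=-\beta$.

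Thus \eqref{eq:theta} holds with $X=K_\omega$ for every $q$, and the rest of the proof of Theorem \ref{thm:wsc} applies with $G_\omega=\R^d$.
\end{proof}

\subsection{Finite type and the essential class}

We turn to the setting of \cite[Section 4]{HHT}. Here $d=1$, $S_{j,k}(x)=rx+d_{j,k}$, and every $K_\omega$ has convex hull $[0,1]$. The RIFS is of \emph{finite type} if the numbers $r^{-n}(S(0)-T(0))$, for $S,T\in\cS(0,n)$ and all $\omega$ and $n$, take only finitely many values in $[-1,1]$. Examples include random Bernoulli convolutions for which $1/r$ is a Pisot number. Under this condition the points $S(0)$, $S\in\cS(0,n)$, are $cr^n$-separated, which gives the WSC. Every merging neighbour is a translation by one of the finitely many values. We conclude the following.

\begin{corollary}
Theorems \ref{thm:wsc} and \ref{thm:full} hold for every RIFS of finite type, for all choices of the probabilities $p_{j,k}$ and every ergodic $\Prob$.
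\end{corollary}

Assume now, as in \cite{HHT}, that $\Prob$ is a Bernoulli measure giving positive weight to every letter. The \emph{net intervals} of level $n$ are the intervals between consecutive points of $\{S(0),S(1):S\in\cS(0,n)\}$ whose interiors meet $K_\omega$. The \emph{characteristic vector} of a net interval records its length and the relative positions of the intervals $S([0,1])$ covering it, normalized by $r^n$. These data and the next letter of $\omega$ determine how the interval is subdivided. There are only finitely many characteristic vectors.

It is shown in \cite[Section 4.5]{HHT} that there is a unique \emph{essential class} of characteristic vectors. It is closed under taking children, and each of its members is a descendant of every characteristic vector along some finite word over $\cA$. A point is \emph{essential} if it lies in a nested sequence of net intervals, one of each level, that are eventually essential. Almost surely such points have full measure.

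\begin{corollary}\label{cor:ess}
For a.a.\ $\omega$ and all $\alpha\in\R$, the essential points in each of $E_{\omega,\alpha}$, $\underline E_{\omega,\alpha}$ and $\overline E_{\omega,\alpha}$ form a set of Hausdorff dimension $\tau^*(\alpha)$. In particular, the local, lower local and upper local dimensions at essential points each form the closed interval $[\underline\alpha,\overline\alpha]$.
\end{corollary}

\begin{proof}
Let $\gamma$ be an essential characteristic vector. Take a sequence beginning with $w$ and a net interval of level at least $|w|$ inside $\inte U$, and pass to a descendant with vector $\gamma$. This gives a word $b$ beginning with $w$, and an interval $\Delta'\subseteq\inte U$ of level $|b|$ that has the length and covering data of $\gamma$ for every sequence beginning with $b$. Since $\Prob$ is Bernoulli with positive weights, for a.a.\ $\omega$ and every $n$ the sequence $\omega'=b\,\omega_{n+1}\omega_{n+2}\dots$ satisfies the conclusions of Theorem \ref{thm:wsc}. As $0$ is a marker for $\omega'$, we have $\Delta'\subseteq G_{\omega'}$.

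Let $\Delta$ be a net interval of level $n$ for $\omega$ with vector $\gamma$. By \eqref{eq:ss}, the restrictions of $\mu_\omega$ to $\inte\Delta$ and of $\mu_{\omega'}$ to $\inte\Delta'$ are, after rescaling, positive combinations of the same translates of $\mu_n$. They are therefore comparable, and Theorem \ref{thm:wsc}(i) holds for $\mu_\omega$ with $O=\inte\Delta$. All points of $K_\omega\cap\inte\Delta$ are essential.

It remains to show that the countably many other essential points have lower and upper local dimensions in $[\underline\alpha,\overline\alpha]$. The lower bound holds at every point, by Theorem \ref{thm:wsc}(ii). Let $x$ be, say, the left endpoint of $\Delta$ and of net intervals $\Delta_k\subseteq\Delta$ of all levels $k\ge n$. Some $S([0,1])$ with $S\in\cS(0,k)$ covers $\Delta_k$, and $x_k=S(1)\in K_\omega$ satisfies $cr^k\le x_k-x\le r^k$. For large $k$,
\[
B(x_k,cr^k/2)\subseteq\inte\Delta\cap B(x,2r^k).
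\]
Apply Theorem \ref{thm:wsc}(iii) to $\omega'$ and $X=\Delta'$, with $q<0$. It shows that the ball on the left has measure at least $r^{k(\tau(q)/q+o(1))}$. Since $\tau(q)/q\to\overline\alpha$ as $q\to-\infty$, the upper local dimension at $x$ is at most $\overline\alpha$.
\end{proof}

\begin{remark}
Suppose the RIFS has a sink in the sense of \cite[Section 5]{HHT}. After an occurrence of the sink, every net interval has the length and covering data of an essential vector, so almost surely every point of $K_\omega$ is essential. Corollary \ref{cor:ess} then gives $\dim_HE_{\omega,\alpha}=\tau^*(\alpha)$ for all $\alpha$. In particular the local dimensions form an interval, without the regularity and commuting hypotheses used in \cite{HHT}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BB} C.~Bandt and M.~F.~Barnsley, \emph{Elementary fractal geometry.\ 5.\ Weak separation is strong separation}, arXiv:2404.04892.

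\bibitem{Fe} D.-J.~Feng, \emph{Lyapunov exponents for products of matrices and multifractal analysis.\ Part II: General matrices}, Israel J. Math. \textbf{170} (2009), 355--394.

\bibitem{FL} D.-J.~Feng and K.-S.~Lau, \emph{Multifractal formalism for self-similar measures with weak separation condition}, J. Math. Pures Appl. \textbf{92} (2009), 407--428.

\bibitem{HHM} K.~E.~Hare, K.~G.~Hare and K.~R.~Matthews, \emph{Local dimensions of measures of finite type}, J. Fractal Geom. \textbf{3} (2016), 331--376.

\bibitem{HHT} K.~E.~Hare, K.~G.~Hare and S.~Troscheit, \emph{Local dimensions of random homogeneous self-similar measures: strong separation and finite type}, arXiv:1711.09718.

\bibitem{Ha} K.~G.~Hare, \emph{Self-similar measures with unusual local dimension properties}, arXiv:2201.12196.

\bibitem{Ho} J.~M.~Howie, \emph{Fundamentals of semigroup theory}, Oxford University Press, 1995.

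\bibitem{HL} T.-Y.~Hu and K.-S.~Lau, \emph{Multifractal structure of convolution of the Cantor measure}, Adv. in Appl. Math. \textbf{27} (2001), 1--16.

\bibitem{Ki} Y.~Kifer, \emph{Fractal dimensions and random transformations}, Trans. Amer. Math. Soc. \textbf{348} (1996), 2003--2038.

\bibitem{LN} K.-S.~Lau and S.-M.~Ngai, \emph{Multifractal measures and a weak separation condition}, Adv. Math. \textbf{141} (1999), 45--96.

\bibitem{MSU} V.~Mayer, B.~Skorulski and M.~Urba\'nski, \emph{Distance expanding random mappings, thermodynamical formalism, Gibbs measures and fractal geometry}, Lecture Notes in Math. 2036, Springer, 2011.

\bibitem{Ru1} A.~Rutar, \emph{Geometric and combinatorial properties of self-similar multifractal measures}, arXiv:2008.00197.

\bibitem{Ru2} A.~Rutar, \emph{A multifractal decomposition for self-similar measures with exact overlaps}, arXiv:2104.06997.

\bibitem{Sc} A.~Schief, \emph{Separation properties for self-similar sets}, Proc. Amer. Math. Soc. \textbf{122} (1994), 111--115.

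\bibitem{Te} B.~Testud, \emph{Phase transitions for the multifractal analysis of self-similar measures}, Nonlinearity \textbf{19} (2006), 1201--1217.

\bibitem{Yu} Z.~Yuan, \emph{Multifractal analysis of random weak Gibbs measures}, arXiv:1608.00216.

\end{thebibliography}

\end{document}
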